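# Canonical multiplet bases in color space for every simple gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct orthonormal multiplet bases of color space for any number of partons and any compact simple gauge group, with no arbitrary choice for multiplets that occur more than once. We show that the triple-gluon vertex turns the vertices $M\otimes A\to M$ into a commutative, associative algebra. Its idempotents are orthogonal and diagonalize the corresponding Wigner $6j$ symbol. We express all $6j$ symbols with a triple-gluon vertex through the root system, and these determine every purely gluonic color structure. For $SU(N_c)$ the vertices are resolvents evaluated at the roots of one polynomial, and each of these $6j$ symbols is a single product.

## 1 Introduction

Calculations with many colored partons require an efficient description of color space. Trace and color-flow bases are easy to write down, but they are non-orthogonal and, at high multiplicity, overcomplete. Multiplet bases have neither drawback.

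Keppeler and Sjödahl gave a general recipe for multiplet bases of $SU(N_c)$ [1]. It was later combined with Wigner $6j$ symbols [2], and the symbols with gluon lines were expressed as sums over symbols with quark lines [3,4]. Chargeishvili recently obtained closed formulas for the norms of $SU(N_c)$ basis vectors, together with local color operators [5]. Multiplet bases are also used for amplitude recursion [6].

Two limitations remain. First, these constructions split gluons into $q\bar q$ pairs and are thus tied to $SU(N_c)$. For other groups one can build explicit Clebsch–Gordan tensors [7] or solve the general equations for fusion matrices [8]. Second, a multiplet $M$ usually occurs several times in $M\otimes A$, where $A$ is the adjoint representation. The instances have to be orthogonalized, and the $6j$ symbols depend on how this is done. One can label the instances by eigenvalues of further invariant operators [9,10], but that alone does not give the $6j$ symbols.

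Our main result removes both limitations. Let $G$ be any compact simple Lie group.

1. For every $M$ there is exactly one orthonormal basis of hermitian vertices $M\otimes A\to M$ in which the $6j$ symbol with three lines $M$ and a triple-gluon vertex is diagonal and positive. It yields minimal orthonormal multiplet bases which depend, up to phases, only on the order of the partons.
2. All $6j$ symbols with a triple-gluon vertex are given by explicit expressions in the roots of $G$. For three different multiplets the expression is a product. These symbols suffice to decompose any gluonic color structure, at any loop order.
3. For $SU(N_c)$ we give the vertices in closed form, and all of these symbols become single products.

In the rest of this section we fix conventions and discuss an example. Section 2 constructs the vertices and section 3 the bases. Section 4 contains the $6j$ symbols, section 5 treats $SU(N_c)$, and we conclude in section 6. The longer proofs are in the appendices.

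### 1.1 Color space

We take all partons as incoming. For partons in representations $U_1,\dots,U_n$, color space is the space of invariant multilinear forms on $U_1\times\dots\times U_n$. Gluons transform in the complexified Lie algebra $\mathfrak g$. Quarks may be in any irreducible representation whose weight spaces are one-dimensional. This includes the fundamental and sextet representations of $SU(N_c)$, vectors and spinors of orthogonal groups, and the $\mathbf{27}$ of $E_6$.

We normalize the invariant form so that long roots have $(\alpha,\alpha)=2$. The orthonormal hermitian generators obey $[T^a,T^b]=if^{abc}T^c$, and $C_A=2N_c$ for $SU(N_c)$. We identify the Cartan subalgebra with its dual and choose root vectors with
$$e_\alpha^\dagger=e_{-\alpha},\qquad [e_\alpha,e_{-\alpha}]=\alpha,\qquad [e_\alpha,e_\beta]=N_{\alpha,\beta}\,e_{\alpha+\beta},$$
where $N_{\alpha,\beta}$ is real. We write $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and $\rho$ is half the sum of the positive roots.

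The multiplet $V_\lambda$ has highest weight $\lambda$, Dynkin labels $\lambda_i$, unit highest weight vector $v_\lambda$, dimension $d_\lambda$ and Casimir eigenvalue $C_\lambda=(\lambda,\lambda+2\rho)$.

### 1.2 Vertices

A *vertex* from $\lambda$ to $\mu$ for a parton $U$ is a linear map $\Phi:U\to\mathrm{Hom}(V_\lambda,V_\mu)$ with $[x,\Phi(y)]=\Phi(xy)$ for all $x\in\mathfrak g$. Its components in an orthonormal basis of $U$ are $\Phi^a$, and
$$\langle\Phi,\Phi'\rangle=\mathrm{tr}\,(\Phi^{a\dagger}\Phi'^a).$$
The *symbol* of a vertex is $\sigma_\Phi(y)=\langle v_\mu|\Phi(y)|v_\lambda\rangle$. By a theorem of Parthasarathy, Ranga Rao and Varadarajan [11], $\Phi\mapsto\sigma_\Phi$ is an isomorphism onto the linear forms on the weight space $U_{\mu-\lambda}$ that vanish on $e_{-\alpha_i}^{\lambda_i+1}U$ for every simple root $\alpha_i$. This leaves three cases.

* **Quarks.** There is at most one vertex from $\lambda$ to $\mu$. We give it unit norm and a positive symbol on a fixed weight vector.
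* **Gluons with $\mu\ne\lambda$.** There is at most one vertex, and $\beta=\mu-\lambda$ must be a root. We call the vertex $\Phi_\beta$ and fix it by unit norm and $\sigma(e_\beta)>0$. Then $\Phi_\beta^\dagger=\Phi_{-\beta}$.
* **Gluons with $\mu=\lambda$.** The symbol is a vector $\sigma$ in the span of the fundamental weights with $\lambda_i>0$. The multiplicity $k$ is therefore the number of non-zero Dynkin labels. Hermitian conjugation conjugates $\sigma$, so the hermitian vertices are those with real $\sigma$. They form a real vector space $\mathcal E_\lambda$, which contains the generators $T$, with $\sigma=\lambda$.

Only the last case requires a choice. To make it, we join two consecutive gluon vertices by a triple-gluon vertex,
$$(\Psi*\Phi)^a=-if^{abc}\Psi^b\Phi^c,\qquad\text{i.e.}\qquad(\Psi*\Phi)(y)=\Psi([y,T^a])\,\Phi(T^a).\tag{1.1}$$
The *three-gluon $6j$ symbol* is
$$F(\Xi,\Psi,\Phi)=-if^{abc}\,\mathrm{tr}(\Xi^a\Psi^b\Phi^c)=\langle\Xi^\dagger,\Psi*\Phi\rangle .\tag{1.2}$$
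It is invariant under cyclic permutations of its arguments.

### 1.3 Illustration: $gg\to gg$

For $SU(N_c)$ with $N_c\ge3$, the adjoint representation occurs twice in $A\otimes A$. The customary vertices are $f$ and $d$. Let $\hat T$ and $\hat D$ be their hermitian versions of unit norm. Equation (2.1) below gives
$$\hat T*\hat T=c\,\hat T,\qquad \hat T*\hat D=\hat D*\hat T=c\,\hat D,\qquad c^2=\frac{N_c}{2(N_c^2-1)}.$$
Cyclicity gives $\langle\hat T,\hat D*\hat D\rangle=c$, and charge conjugation gives $\langle\hat D,\hat D*\hat D\rangle=0$. Hence $\hat D*\hat D=c\,\hat T$, and $u_\pm=(\hat T\pm\hat D)/\sqrt2$ satisfy
$$u_+*u_-=0,\qquad u_\pm*u_\pm=\sqrt{\frac{N_c}{N_c^2-1}}\;u_\pm .\tag{1.3}$$
The $6j$ symbol is diagonal in $u_\pm$, and charge conjugation exchanges the two vertices. We now show that such a basis exists for every multiplet of every simple group.

## 2 Canonical gluon vertices

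The elements of $\mathcal E_\lambda$ are also known as vector operators. For the classical groups they can be multiplied as matrices in the defining representation [12]. The product (1.1) is a different one, and it exists for every group.

### 2.1 Associativity

Let $\Phi$ go from $\lambda$ to $\mu$. From $[T^b,\Phi^a]=if^{bac}\Phi^c$ we get
$$T*\Phi=C_\mu\Phi-T^b\Phi T^b,\qquad \Phi*T=C_\lambda\Phi-T^b\Phi T^b .$$
Moreover, $C_A\Phi=[T^b,[T^b,\Phi]]=(C_\lambda+C_\mu)\Phi-2T^b\Phi T^b$. Therefore
$$T*\Phi=\tfrac12(C_A+C_\mu-C_\lambda)\,\Phi,\qquad \Phi*T=\tfrac12(C_A+C_\lambda-C_\mu)\,\Phi .\tag{2.1}$$
In particular, $2T/C_A$ is a unit for the product of vertices from $\lambda$ to $\lambda$.

Now let $\Phi,\Psi,\Xi$ be consecutive vertices along four multiplets with Casimir eigenvalues $C_0,C_1,C_2,C_3$. Using in turn the Jacobi identity, the relation $f^{cae}\Psi^c=i[T^e,\Psi^a]$, the definition (1.1) and eq. (2.1), we find
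$$\begin{aligned}
\big[(\Xi*\Psi)*\Phi-\Xi*(\Psi*\Phi)\big]^a
&=-f^{cae}f^{ebd}\,\Xi^b\Psi^c\Phi^d\\
&=-if^{ebd}\,\Xi^b\,[T^e,\Psi^a]\,\Phi^d\\
&=\Xi^b\Psi^a(T*\Phi)^b-(\Xi*T)^b\Psi^a\Phi^b\\
&=\tfrac12(C_3-C_2+C_1-C_0)\;\Xi^b\Psi^a\Phi^b .
\end{aligned}\tag{2.2}$$
If the four multiplets coincide, the right-hand side vanishes. The product of vertices from $\lambda$ to $\lambda$ is thus associative.

### 2.2 Commutativity and structure constants

Let $O\in\mathcal E_\lambda$ have symbol $\sigma$. For a positive root $\alpha$ put $\xi_\alpha=O(e_{-\alpha})v_\lambda$. On a vector of weight $\omega$ the Casimir operator equals $(\omega,\omega+2\rho)+2\sum_{\gamma>0}e_{-\gamma}e_\gamma$. We apply it to $\xi_\alpha$ and use $e_\gamma\xi_\alpha=O([e_\gamma,e_{-\alpha}])v_\lambda$. This gives
$$a_\alpha\,\xi_\alpha=(\sigma,\alpha)\,e_{-\alpha}v_\lambda+{\sum_\gamma}'N_{\gamma,-\alpha}\,e_{-\gamma}\,\xi_{\alpha-\gamma},\qquad a_\alpha=(\lambda+\rho,\alpha)-\tfrac12(\alpha,\alpha).\tag{2.3}$$
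The primed sum runs over the positive roots $\gamma$ for which $\alpha-\gamma$ is a positive root. This is a special case of the Casimir recursion for fusion matrices [8].

The number $a_\alpha$ is positive unless $\alpha$ is a simple root with vanishing Dynkin label. In that case $\xi_\alpha=0$, and we read $1/a_\alpha$ as $0$.

Take a second vertex $O'\in\mathcal E_\lambda$ with symbol $\sigma'$, and let $M_\alpha=\langle\xi'_\alpha|\xi_\alpha\rangle$. The scalar product of (2.3) with $\xi'_\alpha$ is a recursion for numbers,
$$M_\alpha=\frac1{a_\alpha}\Big[(\sigma,\alpha)(\sigma',\alpha)+{\sum_\gamma}'N_{\gamma,-\alpha}^2\,M_{\alpha-\gamma}\Big].\tag{2.4}$$
In (1.1) we may replace $T^a\otimes T^a$ by its Cartan part plus $\sum_\alpha e_\alpha\otimes e_{-\alpha}$. Since $O(e_\alpha)v_\lambda=0$ for $\alpha>0$, the highest weight matrix elements of $(O'*O)(h)$ and $O'^aO^a$ give
$$\sigma_{O'*O}=\sum_{\alpha>0}M_\alpha\,\alpha,\qquad
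\langle O',O\rangle=d_\lambda\Big[(\sigma',\sigma)+\sum_{\alpha>0}M_\alpha\Big].\tag{2.5}$$
By (2.4), $M_\alpha$ is real and symmetric in $\sigma$ and $\sigma'$. A vertex is determined by its symbol. Hence $O'*O$ is hermitian and equals $O*O'$.

### 2.3 The idempotents

We have shown that $\mathcal E_\lambda$ is a commutative, associative real algebra with unit. The form $\langle O'',O'*O\rangle$ is cyclic, and by commutativity it is totally symmetric. The multiplication operators $O\mapsto O'*O$ are therefore symmetric, and they commute with each other.

Let $u_1,\dots,u_k$ be an orthonormal basis of joint eigenvectors. The product $u_r*u_s$ is proportional to both $u_r$ and $u_s$, so it vanishes for $r\neq s$. It cannot also vanish for $r=s$, because the algebra has a unit. Choosing the signs of the $u_r$, we arrive at
$$\boxed{\;u_r*u_s=\delta_{rs}\,\kappa_r\,u_r,\qquad\langle u_r,u_s\rangle=\delta_{rs},\qquad\kappa_r>0 .\;}\tag{2.6}$$
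Thus $\mathcal E_\lambda\cong\mathbb R^k$ as an algebra. The algebra $\mathbb R^k$ has only one set of $k$ non-zero, mutually annihilating idempotents. So (2.6) determines the $u_r$ up to their order. We call them the *canonical vertices*.

Their symbols are the joint eigenvectors of commuting $k\times k$ matrices, which can be read off from (2.4) and (2.5). No matrices of the representation $V_\lambda$ are needed, and $k$ is at most the rank of $G$.

## 3 Multiplet bases from canonical vertices

A *path* is a sequence of multiplets $0=\lambda^{(0)},\lambda^{(1)},\dots,\lambda^{(n)}=0$, together with a vertex $\Phi_i$ from $\lambda^{(i-1)}$ to $\lambda^{(i)}$ for each parton. We use the unique vertices of section 1.2 for quarks and for gluons that change the multiplet, and the $u_r$ for the remaining gluons. The path defines the color tensor
$$\mathbf V^{a_1\dots a_n}=\Big(\prod_{i=1}^n\sqrt{d_{\lambda^{(i)}}}\Big)\,\Phi_n^{a_n}\cdots\Phi_1^{a_1}.\tag{3.1}$$

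Let $\Phi$ and $\Phi'$ be vertices from $\lambda$ to $\mu$ and $\mu'$. By Schur's lemma,
$$\Phi^a\Phi'^{a\dagger}=\delta_{\mu\mu'}\,\langle\Phi',\Phi\rangle/d_\mu .$$
Applying this to one parton after another shows that the tensors (3.1) are orthonormal. The number of vertices from $\lambda$ to $\mu$ is the multiplicity of $V_\mu$ in $V_\lambda\otimes U$. The number of paths is therefore the dimension of color space. The tensors (3.1) are thus a basis, valid to all orders in perturbation theory.

An automorphism of $G$ maps gluon vertices to gluon vertices and preserves hermiticity, the scalar product and the product (1.1). By uniqueness it maps canonical vertices to canonical vertices. Charge conjugation, and likewise triality for $\mathrm{Spin}(8)$, therefore permutes the gluon basis vectors up to phases.

## 4 Three-gluon $6j$ symbols

The symbol (1.2) contains three multiplets besides the gluons. We treat separately the cases in which three, two or none of them coincide.

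### 4.1 Three equal multiplets

By (2.6), $F(u_r,u_s,u_t)$ equals $\kappa_r$ for $r=s=t$ and vanishes otherwise. Of the $k^3$ entries only $k$ remain.

Let $\sigma_r$ be the symbol of the idempotent $u_r/\kappa_r$. The squared norm of an idempotent equals its scalar product with the unit $2T/C_A$. For $O'=T$ we have $M_\alpha=(\sigma,\alpha)$, so (2.5) gives
$$\kappa_r^{-2}=\frac{2d_\lambda}{C_A}\,(\sigma_r,\lambda+2\rho).\tag{4.1}$$

### 4.2 Two equal multiplets

By cyclicity it suffices to consider $\Phi_\beta*O=\chi\,\Phi_\beta$ with $O\in\mathcal E_\lambda$. The number $\chi$ is the symbol $F(\Phi_\beta^\dagger,\Phi_\beta,O)$.

Equation (2.3) says that $\xi_\alpha=S_\alpha v_\lambda$, where the $S_\alpha$ are polynomials in lowering operators, defined by
$$S_\alpha=\frac1{a_\alpha}\Big[(\sigma,\alpha)\,e_{-\alpha}+{\sum_\gamma}'N_{\gamma,-\alpha}\,e_{-\gamma}\,S_{\alpha-\gamma}\Big].$$
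Let such polynomials act on $\mathfrak g$ from the right by $y\cdot x=[y,x]$. Lowering operators annihilate $\langle v_{\lambda+\beta}|$, so
$$\langle v_{\lambda+\beta}|\Phi_\beta(y)S_\alpha|v_\lambda\rangle=\sigma_{\Phi_\beta}(y\cdot S_\alpha).$$
The symbol of (1.1) at $y=e_\beta$ then yields
$$\chi\,e_\beta=-(\sigma,\beta)\,e_\beta+\sum_{\alpha>0}[e_\beta,e_\alpha]\cdot S_\alpha .\tag{4.2}$$

### 4.3 Three different multiplets

Let $\mu=\lambda+\beta$ and $\nu=\mu+\gamma$, where $\beta$, $\gamma$ and $\eta=\beta+\gamma$ are roots and all three vertices exist. We want $F=F(\Phi_\eta^\dagger,\Phi_\gamma,\Phi_\beta)$. By cyclicity we may assume that $\beta$ is not shorter than $\gamma$ or $\eta$. If there is only one root length, all roots count as long. Define the linear form
$$\ell=(\beta,\cdot)\quad\text{if $\beta$ is long},\qquad \ell=(\beta-\gamma,\cdot)\quad\text{if $\beta$ is short}.$$
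Let $\Delta'$ be a system of positive roots that contains all roots with $\ell>0$. For three short roots of $G_2$ we also require $\eta\in\Delta'$. In general $\Delta'$ differs from the system that defines $\rho$.

Let $q(\alpha,\beta)$ be the largest $q$ with $(\mathrm{ad}\,e_\alpha)^qe_\beta\ne0$, and set
$$n'(\lambda,\mu)=\prod_{\alpha\in\Delta'}\ \prod_{j=1}^{q(\alpha,\,\mu-\lambda)}\frac{(\lambda+\rho,\alpha^\vee)-j}{(\mu+\rho,\alpha^\vee)+j}.\tag{4.3}$$
In appendix B we prove that
$$\boxed{\;F=\epsilon\,N_{\gamma,\beta}\sqrt{\frac{n'(\lambda,\nu)}{d_\mu\;n'(\lambda,\mu)\,n'(\mu,\nu)}}\;}\tag{4.4}$$
and that no factor in (4.3) vanishes or diverges. Here $\epsilon=1$, except for three short roots of $G_2$. In that case $\epsilon=(t-1)/(t+2)$ with $t=(\lambda+\rho,\eta^\vee)$.

For $SU(N_c)$, $SO(2N)$, $E_6$, $E_7$ and $E_8$ most factors cancel. The roots of $\Delta'$ have $(\alpha,\beta)\ge0$, so $n'(\lambda,\mu)=1$. Those orthogonal to $\beta$ contribute equally to $n'(\lambda,\nu)$ and $n'(\mu,\nu)$. With $t_\alpha=(\lambda+\rho,\alpha)$, what remains is
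$$d_\mu F^2=\frac{t_\beta+2}{t_\beta+1}\prod_{\substack{(\alpha,\beta)=1\\ (\alpha,\gamma)<0}}\Big(1+\frac1{t_\alpha}\Big).\tag{4.5}$$

As an example, take $\lambda=\mathbf 3$ and $\nu=\bar{\mathbf 6}$ of $SU(3)$. For $\mu=\mathbf{15}$, eq. (4.5) gives $d_\mu F^2=\frac54\cdot\frac32=\frac{15}8$. For $\mu=\mathbf 3$ and $\mu=\bar{\mathbf 6}$, eq. (2.1) gives $\frac38$ and $\frac{15}4$. The three values add up to $C_A=6$, as $f^{acd}f^{bcd}=C_A\delta^{ab}$ requires.

### 4.4 General gluonic color structures

Consider two neighboring gluons in (3.1), with vertices $\Phi$ from $\lambda$ to $\mu$ and $\Psi$ from $\mu$ to $\nu$.

* Merging them with $-if^{abc}$ gives the paths with one vertex $\Xi$ in their place, with coefficients $\sqrt{d_\mu}\,F(\Xi^\dagger,\Psi,\Phi)$.
* Contracting them gives the shortened path with coefficient $\sqrt{d_\mu/d_\lambda}$ if $\Psi=\Phi^\dagger$, and zero otherwise.

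The adjoint operations split a gluon and create a pair of gluons. Every planar diagram is a composition of these four operations.

Two such compositions are the gluon exchange $\Omega=T^a\otimes T^a$ between neighbors and the operator $H=b^\dagger b$, where $b(y_1\otimes y_2)=[y_2,y_1]$. On the block $\lambda=\mu=\nu$, eq. (2.6) makes the gluon exchange diagonal. Its entry is $-d_\lambda\kappa_r^2$ if all four vertices equal $u_r$, and zero otherwise.

It remains to treat the crossing $P$ of two neighboring gluons. Whenever $C_3-C_2+C_1-C_0\neq0$, eq. (2.2) gives its matrix elements directly in terms of $F$.

For a formula without exceptions we use Vogel's decomposition of $A\otimes A$ [13]. The operator $\Omega_+=\Omega+H/2$ vanishes on antisymmetric tensors. On symmetric tensors its eigenvalues lie in the set $\{2,-C_A\}\cup(-\mathcal S)$, with $\mathcal S$ as follows.

| $G$ | $SU(N)$ | $SO(N)$, $N\ge5$ | $Sp(2N)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
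|---|---|---|---|---|---|---|---|---|
| $\mathcal S$ | $2,\,N$ | $4,\,N-4$ | $1,\,N+2$ | $10/3$ | $5$ | $6$ | $8$ | $12$ |

None of these eigenvalues is zero, so
$$P=1-2\Big(1-\frac{\Omega_+}2\Big)\Big(1+\frac{\Omega_+}{C_A}\Big)\prod_{v\in\mathcal S}\Big(1+\frac{\Omega_+}{v}\Big).\tag{4.6}$$
Equations (4.1), (4.2) and (4.4), together with Weyl's dimension formula, thus decompose every gluonic color structure, planar or not.

## 5 Closed forms for $SU(N_c)$

### 5.1 The vertices

In this section $\lambda_1\ge\dots\ge\lambda_{N_c}$ denote the row lengths of the Young diagram, $\varepsilon_i$ is a box in row $i$, and $l_i=\lambda_i+N_c-i$. Let $E=(E_{ij})$ be the matrix of $U(N_c)$ generators acting on $V_\lambda$. We write $\Phi_{ij}=\Phi(E_{ij})$, so that a gluon vertex is a traceless matrix of operators.

The entries of the resolvent $R(z)=(z-E)^{-1}$ transform like those of $E$. As an operator on $V_\lambda\otimes\mathbb C^{N_c}$, the matrix $E$ has eigenvalues $l_i$ with multiplicities $d_{\lambda-\varepsilon_i}$. Weyl's formula then gives the Perelomov–Popov expression for the matrix trace [14],
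$$\mathrm{Tr}\,R(z)=\sum_i\frac{d_{\lambda-\varepsilon_i}/d_\lambda}{z-l_i}=1-\Lambda(z),\qquad\Lambda(z)=\prod_{i=1}^{N_c}\frac{z-l_i-1}{z-l_i}.\tag{5.1}$$
The sum has $k+1$ poles, all with positive residues. The equation
$$\Lambda(z)=1\tag{5.2}$$
therefore has exactly $k$ solutions $z_1<\dots<z_k$, one between each pair of neighboring poles. At these points $R(z)$ is traceless and hermitian. We show that the canonical vertices are
$$\boxed{\;u_r=-\frac{R(z_r)}{\sqrt{d_\lambda\Lambda'_r}},\qquad\kappa_r=\sqrt{\frac{\Lambda_r'}{d_\lambda}},\qquad\Lambda'_r=\Lambda'(z_r)>0 .\;}\tag{5.3}$$

In matrix notation, eq. (1.1) reads
$$\Psi*\Phi=\Psi\Phi-\Psi\circ\Phi,\qquad(\Psi\circ\Phi)_{ij}=\sum_m\Psi_{mj}\Phi_{im}.$$
The product $\circ$ is the matrix product of the transposes, so it is associative. From $\sum_m[E_{im},R_{mj}]=N_cR_{ij}-\delta_{ij}\mathrm{Tr}\,R$ we obtain
$$R(z)\circ(z-N_c-E)=\Lambda(z).\tag{5.4}$$
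Thus $R(z)/\Lambda(z)$ is a resolvent for $\circ$. The resolvent identities for the two products are
$$R(z)R(w)=\frac{R(w)-R(z)}{z-w},\qquad R(z)\circ R(w)=\frac{\Lambda(z)R(w)-\Lambda(w)R(z)}{z-w}.\tag{5.5}$$
Their difference at $w=z_s$ is
$$R(z)*R(z_s)=\frac{1-\Lambda(z)}{z-z_s}\,R(z_s).\tag{5.6}$$
Letting $z\to z_r$ gives $R(z_r)*R(z_s)=-\delta_{rs}\Lambda_r'R(z_r)$. Equations (5.1) and (5.5) also give $\langle R(z_r),R(z_s)\rangle=\delta_{rs}\,d_\lambda\Lambda_r'$. So (5.3) satisfies (2.6), which proves the claim.

For the octet of $SU(3)$ we have $l=(4,2,0)$, and (5.2) becomes $z^2-5z+5=0$. Both roots have $\Lambda_r'=3$. Hence $\kappa_r^2=3/8$, in agreement with (1.3).

### 5.2 The $6j$ symbols

Let $\Phi$ be the vertex from $\lambda-\varepsilon_i+\varepsilon_j$ to $\lambda$, with $i\neq j$. Both $E\Phi$ and $E\circ\Phi$ are vertices between the same two multiplets, so they are multiples of $\Phi$.

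To find the factors we take the highest weight matrix element of the $(i,j)$ entry. In $\sum_mE_{im}\Phi_{mj}$, the term $m=i$ contributes $\lambda_i$, each $m>i$ contributes $1$, and the others vanish. In $\sum_mE_{mj}\Phi_{im}$, the term $m=j$ contributes $\lambda_j$, each $m<j$ contributes $-1$, and the others vanish. Hence
$$E\Phi=l_i\,\Phi,\qquad E\circ\Phi=(l_j-N_c+1)\,\Phi .$$
With (5.4) this gives
$$R(z)*\Phi=\Big[\frac1{z-l_i}-\frac{\Lambda(z)}{z-l_j-1}\Big]\Phi .$$
At $z=z_r$ the bracket factorizes, and
$$F(\Phi^\dagger,u_r,\Phi)=\frac{l_j-l_i+1}{\sqrt{d_\lambda\Lambda_r'}\;(z_r-l_i)(z_r-l_j-1)}.\tag{5.7}$$
The denominator is non-zero, since $l_i$ is a pole of $R$ and since (5.4) implies $(z_r-l_j-1)\,R(z_r)\circ\Phi=\Phi$.

Equations (4.5), (5.3) and (5.7) give every three-gluon symbol of $SU(N_c)$ as a single product, with the sign of (4.5) fixed by (4.4). The sums over intermediate multiplets that appear in [4] are absent.

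The block of the crossing $P$ with four equal multiplets cannot be obtained from (2.2). It consists of the numbers
$$X_{rstp}=d_\lambda\,\mathrm{tr}(u_r^au_s^bu_t^au_p^b),$$
which are invariant under cyclic shifts of the labels. In appendix C we show that they vanish if more than two labels are different. For $r\ne s$ and $z_{rs}=z_r-z_s$, the remaining ones are
$$\begin{gathered}
X_{rsrs}=1-\frac1{z_{rs}^2},\qquad X_{rrss}=-\frac1{z_{rs}^2},\qquad X_{rrrs}=\frac{\sqrt{\Lambda_r'/\Lambda_s'}}{z_{rs}^2},\\
X_{rrrr}=1-\frac{\Lambda'''(z_r)}{6\Lambda_r'}+\frac{\Lambda''(z_r)^2}{4\Lambda_r'^{\,2}}.
\end{gathered}\tag{5.8}$$
At most $7k^2-6k$ of the $k^4$ entries are therefore non-zero.

### 5.3 Further remarks

The coefficient of $z^{-3}$ in (5.6) is $E^2*u_r=(N_cz_r+\mathrm{Tr}\,E)\,u_r$. The $z_r$ are thus, up to a shift and a rescaling, the eigenvalues of a cubic invariant operator. Operators of this kind have long served as multiplicity labels for $SU(3)$, see [9] and references therein. What is new here is the product on the space of vertices, and the diagonal and factorized $6j$ symbols that follow from it.

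For any $G$ and large regular $\lambda$, eqs. (2.4) and (2.5) reduce at leading order to
$$\sigma_{O'*O}\simeq\sum_{\alpha>0}\frac{(\sigma,\alpha)(\sigma',\alpha)}{(\lambda,\alpha)}\,\alpha .$$
This is the product defined by the root system solution of the WDVV equations [15]. The algebra $\mathcal E_\lambda$ is an exactly associative deformation of it.

## 6 Conclusions and outlook

We have constructed minimal orthonormal multiplet bases for any number of partons and any compact simple gauge group. Repeated multiplets are separated by the idempotents of a commutative algebra. This choice is unique, respects charge conjugation, and diagonalizes one class of $6j$ symbols. The other three-gluon symbols follow from (4.2) and (4.4), and together they determine all gluonic color structures.

The construction has three limitations. The canonical vertices involve algebraic numbers, such as the roots of (5.2), and for groups other than $SU(N_c)$ we have specified them through explicit commuting matrices rather than in closed form. The bases include quarks, but our recoupling formulas concern gluon lines only; the $SU(N_c)$ symbols with quark lines are treated in [3,4]. Finally, we have not implemented the method, so its effect on the speed of calculations such as [5,6] remains to be measured.

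## A Norms of highest weight vectors

Let $\mathsf p$ be the orthogonal projector onto the highest weight vectors of a finite-dimensional representation. Its kernel is the image of the lowering operators $\mathfrak n_-$.

Let $\alpha_1,\dots,\alpha_L$ now denote all positive roots, in the order given by a reduced word for the longest element of the Weyl group. On vectors of dominant weight $\mu$, the theorem of Asherova, Smirnov and Tolstoy [16] states that
$$\mathsf p=\mathsf p_{\alpha_1}\cdots\mathsf p_{\alpha_L},\qquad
\mathsf p_\alpha=\sum_{j\ge0}\frac{(-1)^j\,\mathsf f_\alpha^{\,j}\,\mathsf e_\alpha^{\,j}}{j!\,\prod_{i=1}^j\big((\mu+\rho,\alpha^\vee)+i\big)}.\tag{A.1}$$
Here $\mathsf e_\alpha$ and $\mathsf f_\alpha$ are root vectors for $\pm\alpha$ with $[\mathsf e_\alpha,\mathsf f_\alpha]=\alpha^\vee$.

For a root $\beta$ with $\mu=\lambda+\beta$ dominant, put $n(\lambda,\mu)=\|\mathsf p(v_\lambda\otimes e_\beta)\|^2$. Then $n$ is given by (4.3), with the standard positive roots in place of $\Delta'$. This is a case of a known factorization [17], and we include the argument.

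The roots $\alpha_1,\dots,\alpha_j,-\alpha_{j+1},\dots,-\alpha_L$ form a positive system in which $\alpha_j$ is simple. Let $Z_j\subset V_\lambda$ be generated from $v_\lambda$ by their root vectors. By the Poincaré–Birkhoff–Witt theorem, the lowering operators among them already generate $Z_j$. Hence $Z_j\subset Z_{j-1}$, and $\mathsf p_{\alpha_j}$ maps the vectors of weight $\mu$ in $Z_j\otimes\mathfrak g$ into $Z_{j-1}\otimes\mathfrak g$.

No weight of $Z_j$ differs from $\lambda$ by a non-zero multiple of $\alpha_j$. The component along $v_\lambda\otimes e_\beta$ after applying $\mathsf p_{\alpha_j}$ thus depends only on the same component before. Consequently $n$ is the product of the expectation values of the $\mathsf p_\alpha$ in $v_\lambda\otimes e_\beta$.

Fix $\alpha$, and let $q=q(\alpha,\beta)$, $q'=q(-\alpha,\beta)$ and $t=(\lambda+\rho,\alpha^\vee)$. Then $(\mu+\rho,\alpha^\vee)=t+q'-q$. On $e_\beta$ the operator $\mathsf f^j\mathsf e^j$ has the eigenvalue $q!\,(q'+j)!/((q-j)!\,q'!)$. The Chu–Vandermonde sum gives the expectation value
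$${}_2F_1(-q,\,q'+1;\,t+q'-q+1;\,1)=\prod_{j=1}^q\frac{t-j}{t+q'-q+j},\tag{A.2}$$
as claimed.

If the vertex $\Phi_\beta$ exists, then $n>0$. Since $t$ is a positive integer, (A.2) then shows that
$$(\lambda+\rho,\alpha^\vee)>q(\alpha,\beta)\qquad\text{for all }\alpha>0.\tag{A.3}$$

Finally, define $\mathcal M_\Phi(v\otimes y)=\Phi(y)v$. For $\Phi=\Phi_\beta$ we have $\mathcal M_\Phi\mathcal M_\Phi^\dagger=1/d_\mu$. Our phase convention then gives
$$\mathcal M_\Phi^\dagger v_\mu=\frac{\mathsf p(v_\lambda\otimes e_\beta)}{\sqrt{d_\mu\,n(\lambda,\mu)}}.\tag{A.4}$$

## B Proof of the product formula

We compute $F$ when $\Delta'$ is the standard positive system and then transport the result with the Weyl group. The underlying symmetry is familiar from the dynamical Weyl group [18]. Here we derive the form we need from Harish-Chandra's theorem.

**A rational expression.** Equation (1.1) is equivalent to $\mathcal M_{\Psi*\Phi}=\mathcal M_\Psi(\mathcal M_\Phi\otimes1)(1\otimes b^\dagger)$. We apply the adjoint to $v_\nu$ and use (A.4). This gives
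$$F=\frac{K}{\sqrt{d_\mu\,n(\lambda,\mu)\,n(\mu,\nu)\,n(\lambda,\nu)}},\qquad
K=\Big\langle\mathsf p(v_\lambda\otimes e_\eta)\,\Big|\,(1\otimes b)\big(\mathsf p(v_\lambda\otimes e_\beta)\otimes e_\gamma\big)\Big\rangle .\tag{B.1}$$
When (A.1) is inserted, the number of contributing terms is bounded independently of $\lambda$. Each is a polynomial in $\lambda$ divided by factors $(\mu+\rho,\alpha^\vee)+i$ and $(\nu+\rho,\alpha^\vee)+i$, with $\alpha>0$ and $i\ge1$. For fixed $\beta$ and $\gamma$, $K$ is therefore a rational function of $\lambda$. It is regular whenever $\lambda,\mu,\nu$ are dominant.

**Decompositions of $\eta$.** Consider all ways of writing $\eta=\beta'+\gamma'$ with $\beta'$ and $\gamma'$ roots or zero. We claim that $\ell(\beta')<\ell(\beta)$ for $\beta'\neq\beta$, except for three short roots of $G_2$. For long $\beta$ this follows from the Cauchy–Schwarz inequality.

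Otherwise all three roots are short, of squared length $s$, and $\ell(\beta)=3s/2$ and $\ell(\eta)=0$. A short root is not a sum of two long roots, so one of $\beta',\gamma'$ is short or zero. If one of them is zero, then $\ell(\beta')=0$.

Scalar products of short roots lie in $\{0,\pm s/2,\pm s\}$. For short $\beta'$, the inequality $\ell(\beta')\ge3s/2$ thus forces $\beta'=\beta$ or $\beta'=-\gamma$. For short $\gamma'$ it forces $\gamma'=\gamma$ or $\gamma'=-\beta$. In each case the second alternative requires a root of squared length $3s$, which occurs only in $G_2$. There the additional decompositions are $(\beta\pm\eta,\gamma\mp\eta)$.

**The case of the standard positive system.** Assume that $\Delta'$ is the standard system and that $\lambda$ is far from the walls of the Weyl chamber. Since $\mathsf p$ projects along the image of $\mathfrak n_-$, we can write
$$\mathsf p(v_\lambda\otimes e_\beta)=v_\lambda\otimes e_\beta+\sum_iL_i\,(v_\lambda\otimes y_i).$$
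Here $L_i$ is a non-empty monomial in lowering operators, of weight $-\pi_i$, and $y_i$ has weight $\beta+\pi_i$.

In $K$ this expression is paired with a highest weight vector. We may therefore move $L_i$ onto $e_\gamma$, reversing the order and the signs of its factors. The term then vanishes unless $\beta+\pi_i$ and $\gamma-\pi_i$ are both roots or zero. Since $\ell(\pi_i)\ge0$, the previous paragraph excludes this, and
$$K=N_{\gamma,\beta}\,n(\lambda,\nu).$$

For three short roots of $G_2$, the root $\eta$ is simple and the single term with $\pi_i=\eta$ survives. With $\mathsf e=\mathsf e_\eta$ and $\mathsf f=\mathsf f_\eta$, it has the form $c\,\mathsf f(v_\lambda\otimes\mathsf e\,e_\beta)$. Applying $\mathsf e$ to the whole sum and reducing modulo the image of $\mathfrak n_-$ gives $1+c\,(\mu+\eta,\eta^\vee)=0$. Thus $c=-1/(t+2)$.

The term adds $[\mathsf f e_\gamma,\mathsf e\,e_\beta]/(t+2)$ to $[e_\gamma,e_\beta]$. Now $[e_\gamma,\mathsf e\,e_\beta]=0$, because $2\eta$ is not a root. Applying $\mathsf f$ to this equation gives
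$$[\mathsf f e_\gamma,\mathsf e\,e_\beta]=-[e_\gamma,\mathsf f\mathsf e\,e_\beta]=-3[e_\gamma,e_\beta].$$
So $K$ is multiplied by $1-3/(t+2)=\epsilon$. With (B.1), this proves (4.4) under the present assumptions.

**Weyl covariance.** On $V_\lambda\otimes\mathfrak g\otimes\mathfrak g$, with factors numbered $0,1,2$, let $\Omega_{ij}$ be the gluon exchange between factors $i$ and $j$. Define the commuting operators
$$Y_1=\Omega_{01},\qquad Y_2=\Omega_{01}+\Omega_{02}+\Omega_{12}.$$
Put $x=\lambda+\rho$. Let $\Pi_{\beta\eta}$ project onto the states with intermediate multiplet $\lambda+\beta$ and total multiplet $\lambda+\eta$. For the moment $\beta$ may be any weight of $\mathfrak g$ and $\eta$ any weight of $\mathfrak g\otimes\mathfrak g$. On these states
$$Y_1=(x,\beta)+\tfrac12(\beta,\beta)-\tfrac12C_A,\qquad Y_2=(x,\eta)+\tfrac12(\eta,\eta)-C_A .$$

The trace of $Y_1^iY_2^jH$ over the two gluons is a central element of the enveloping algebra. By Harish-Chandra's theorem, its eigenvalue on $V_\lambda$ is a Weyl-invariant polynomial in $x$.

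For generic $\lambda$ far from the walls, different $\beta$ give different eigenvalues of $Y_1$, and different $\eta$ give different eigenvalues of $Y_2$. Lagrange interpolation then writes $\Pi_{\beta\eta}$ as a polynomial in $Y_1$ and $Y_2$. Its coefficients are rational in $x$ and unchanged under $(x,\beta,\eta)\to(wx,w\beta,w\eta)$, for any $w$ in the Weyl group. Hence $\mathrm{tr}(\Pi_{\beta\eta}H)/d_\lambda$ is a rational function with the same invariance.

For the roots under consideration this function equals $d_\mu d_\nu F^2/d_\lambda$. By Weyl's formula, $d_\nu/d_\lambda$ is also invariant. The same therefore holds for $d_\mu F^2$.

Now choose $w$ so that $w\Delta'$ is the standard system. Substituting $wx,w\beta,w\gamma$ into the formula already proved turns $n$ into $n'$ and leaves $N_{\gamma,\beta}^2$ unchanged. This establishes the square of (4.4) as an identity of rational functions.

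**Signs and walls.** By this identity and (B.1), $K^2/N_{\gamma,\beta}^2$ is a ratio of products of linear factors $(\lambda+\rho,\alpha^\vee)+j$ with $\alpha>0$. By unique factorization, $K/N_{\gamma,\beta}$ is such a ratio too, up to an overall sign.

Let $\lambda\to\infty$ along $\rho$. All norms $n$ tend to $1$, so the projections in (B.1) approach the unprojected vectors and $K\to N_{\gamma,\beta}$. The overall sign is thus positive.

For each of the three vertices, the linear factors belonging to $\pm\alpha$ lie between $t-q$ and $t+q'$, in the notation of (A.2) and after cancelling signs between numerator and denominator. The factor $\epsilon$ is one of the ratios in $n'(\lambda,\mu)$. By (A.3), all these linear factors are positive whenever the three vertices exist. Since $K$ is regular there, eq. (4.4) holds in all cases, including its sign.

## C The crossing for four equal multiplets

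The resolvent obeys the Yangian relation [19]
$$(z-y)\,[R_{ij}(z),R_{mn}(y)]=R_{mj}(z)R_{in}(y)-R_{mj}(y)R_{in}(z).$$
Define $B(z,y,w)_{mn}=\sum_{ij}R_{ij}(z)R_{mn}(y)R_{ji}(w)$, and let $\Lambda[z,w]=(\Lambda(z)-\Lambda(w))/(z-w)$. Commuting the first two factors gives
$$B=\Lambda[z,w]\,R(y)+\frac{R(z)\big(R(y)\circ R(w)\big)-R(y)\big(R(z)\circ R(w)\big)}{z-y}.$$
By (5.5), $R(y)\circ R(w)=\Lambda[y,w]R(w)+\Lambda(w)R(y)R(w)$. The terms with three resolvents cancel, which leaves
$$B=\Lambda[z,w]\,R(y)+\frac{\Lambda[y,w]\,R(z)-\Lambda[z,w]\,R(y)}{z-y}\,R(w).\tag{C.1}$$
Write $R_r=R(z_r)$. Then
$$X_{prst}=\frac{\mathrm{Tr}\big(R_p\,B(z_r,z_s,z_t)\big)}{\sqrt{\Lambda_p'\Lambda_r'\Lambda_s'\Lambda_t'}},\qquad
\Lambda[z_r,z_s]=\mathrm{Tr}(R_rR_s)=\delta_{rs}\Lambda_r' .$$

Equation (C.1) vanishes for three different roots. If more than two labels of $X$ are different, some three cyclically consecutive labels are different, and so $X=0$. For $r\ne s$, eqs. (C.1) and (5.5) give
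$$B(z_r,z_s,z_r)=\Lambda_r'\Big(R_s-\frac{R_s-R_r}{z_{rs}^2}\Big),\qquad B(z_r,z_s,z_s)=\Lambda_s'\,\frac{R_s-R_r}{z_{rs}^2}.$$
These yield the first line of (5.8). For coinciding arguments the limit of (C.1) is
$$B(z_r,z_r,z_r)=\Lambda'R_r-\tfrac12\Lambda''R_r^2-\Lambda'R_r^3 .$$
Differentiating (5.1) gives $\mathrm{Tr}\,R^3=-\Lambda''/2$ and $\mathrm{Tr}\,R^4=\Lambda'''/6$. This yields the second line of (5.8).
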